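# Private Computation of Semilinear Predicates with Population Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Population protocols model anonymous finite-state agents that meet in random pairs. They stably compute exactly the semilinear predicates, but the standard protocols do so by showing inputs to strangers. Amir and Aspnes defined information-theoretic privacy for this model and achieved it for remainder predicates, leaving open threshold predicates such as majority.

We show that, with a leader, every semilinear predicate has a finite-state protocol that is correct with probability 1 and private in the following sense. Outside an input-independent event of probability $O(n^{-c})$, no agent learns anything about the inputs beyond its own input and the answer. Here $n$ is the population size and $c$ is any constant. If an error probability of $O(n^{-c})$ is allowed, the same privacy holds against any fixed coalition of $n^{1-\varepsilon}$ agents, for every predicate computable in randomized logarithmic space. Both results hold even if the observers know the entire schedule of interactions.

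Finally, we show that polynomially small leakage is unavoidable once an observer has a clock.

## 1 Introduction

Small mobile sensors are often meant to report a collective fact without disclosing individual readings. A standard model for such devices is the population protocol [3], in which $n$ anonymous finite-state agents meet in random pairs and must agree on a predicate of their inputs. The predicates that can be computed *stably*, that is, with no possibility of a permanent error, are the semilinear ones [3, 4]. These are the Boolean combinations of *remainder* predicates, such as parity, and *threshold* predicates, such as majority.

Privacy in this model was first studied by Delporte-Gallet, Fauconnier, Guerraoui and Ruppert [9]. They showed that every semilinear predicate can be computed so that a curious agent is never *certain* of another agent's input. Amir and Aspnes [1] observed that under a random scheduler such an agent can still gain statistical information. They proposed a stronger requirement: the distribution of what an agent sees should depend only on its own input and the answer. They gave a protocol for remainder predicates, in the model where only part of an agent's state is visible [2]. Their protocol uses a leader, succeeds with high probability, and is private when it succeeds. Threshold predicates, and with them the general semilinear case, were left open.

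It is instructive to compare parity with majority. A running sum modulo 2 fits in one agent and can be hidden by one random bit. The running margin of a vote does not fit in any fixed number of agents. It has to be stored across the population, among the very agents from whom it must be hidden.

Stability adds a second difficulty. An agent cannot know that it has met everyone, so a scan of a distributed memory may silently miss some of it. The usual remedy is to run a slow stable protocol alongside the error-prone one and switch over when they disagree. Angluin, Aspnes and Eisenstat [5] did this for predicates, and Chen, Doty and Soloveichik [8] did it for functions. In our setting the slow protocol would itself disclose the inputs. The check must therefore be both infallible and private.

We show that every semilinear predicate can be computed stably and privately (Theorem 4.3). To see the idea, consider the predicate "at least as many $a$'s as $b$'s". It holds exactly when the population splits into batches of the forms $\{a,b\}$ and $\{a\}$. An error-prone computation on encrypted memory finds such a splitting. It then presents the batches, one at a time, to a secret finite automaton, which checks each batch and permanently marks its members. The automaton's conclusion is right provided that every agent gets marked, and an agent left unmarked will eventually notice and raise an alarm. Only then is a non-private protocol started.

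An agent does learn when it is marked. If the pairs came first, this time would say something about the margin. We therefore scatter the batches over a fixed number of time slots, so that each agent's slot is exactly uniform whatever the inputs are.

We then turn to coalitions. Allowing a polynomially small probability of error, we protect against any fixed set of $n^{1-\varepsilon}$ agents, and we do so for all predicates computable in randomized logarithmic space (Theorem 5.1).

Both theorems give exact privacy conditioned on an event of probability $1-O(n^{-c})$. In the last part of the paper we show that this form is the best possible. Against an observer with a clock, every protocol for a nontrivial predicate, including parity, leaks at least $n^{-C}$ for some constant $C$ (Theorem 6.1).

Several ingredients are borrowed. Timers based on repeated meetings with one agent, and unary counters spread over the population, come from [3]. Sending a secret in two meetings with a one-time pad comes from [1]. Finite functions are evaluated with the protocol of Ben-Or, Goldwasser and Wigderson [7]. Secret-shared automata and Turing machines appear in the work of Dolev, Garay, Gilboa and Kolesnikov [10] on swarms. Raskin [12] groups agents according to the periods of a linear set in order to construct prescribed outputs.

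## 2 Preliminaries

Let $\Sigma$ be a finite alphabet. For $z\in\mathbb N^\Sigma$, write $|z|=\sum_a z(a)$. A set is *linear* if it has the form
$$\{u_0+n_1u_1+\dots+n_pu_p : n_1,\dots,n_p\in\mathbb N\}$$
with $u_0,\dots,u_p\in\mathbb N^\Sigma$, and *semilinear* if it is a finite union of linear sets. The semilinear sets are exactly those definable in Presburger arithmetic [11]. A predicate $\Phi:\mathbb N^\Sigma\to\{0,1\}$ is semilinear if $\Phi^{-1}(1)$ is. For $x\in\Sigma^n$, we write $\Phi(x)$ for the value of $\Phi$ on the vector of letter counts of $x$.

### 2.1 Population protocols

There are $n\ge2$ agents, numbered for the analysis only. Agent 1 is the *leader*. A *protocol* has a finite set of states, independent of $n$. Each state determines an output bit and a displayed *message*. The initial state of agent $i$ depends only on its input letter $x_i$ and on whether it is the leader.

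In each step an ordered pair of distinct agents is chosen uniformly and independently. Each of the two sees its position in the pair and the other's message, flips $r$ private fair coins, and updates its state. Here $r$ is a constant of the protocol. The infinite sequence of pairs is the *schedule*. The schedule and the coins form a probability space that does not depend on $x$.

A configuration is *stably correct* if all agents output $\Phi(x)$ in every configuration reachable from it. A protocol *stably computes* $\Phi$ if, for every input, a stably correct configuration is reachable from every reachable configuration. Such a configuration is then reached with probability 1.

**Theorem 2.1 ([3, 4]).** *A predicate is stably computed by some protocol if and only if it is semilinear.*

The "if" direction needs no leader, coins or hidden state. The "only if" direction allows a leader and nondeterministic transitions, so it covers our model.

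### 2.2 Privacy

Curious agents follow the protocol but remember everything. The *view* of a set $A$ of agents consists of the entire schedule, together with the inputs of the members of $A$, their coins, and all messages that they ever see.

A protocol for $\Phi$ is *$\eta$-private against $A$*, at population size $n$, if there is an event $G$ with the following properties:

- $G$ is determined by the schedule and the coins, and $\Pr[G]\ge1-\eta$.
- If $x,x'\in\Sigma^n$ agree on $A$ and $\Phi(x)=\Phi(x')$, then, conditioned on $G$, the view of $A$ has the same distribution on $x$ as on $x'$.

The second property is the requirement of [1], imposed here on a larger view. The definition implies that the two unconditioned views are within total variation distance $\eta$.

### 2.3 Secure evaluation of finite functions

We use the following theorem of Ben-Or, Goldwasser and Wigderson. A full proof is in [6]. Working over a field of characteristic 2 lets all random choices be made with fair coins.

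**Theorem 2.2 ([7]).** *Let $h$ be a function that takes one input from each of $2t+1$ parties and gives one output to each, all from finite sets. There is a procedure over private channels that always computes the outputs of $h$. It uses a fixed number of coins and a fixed sequence of messages, with fixed senders, receivers and lengths. For any set of at most $t$ parties, the joint distribution of their coins and received messages is determined by their inputs and outputs.*

## 3 A hidden finite controller can be simulated

Fix $t\ge1$. We set aside $s=2t$ agents as *servers* and call the other $m=n-s$ agents *clients*. Together the servers will act as a trusted finite automaton that visits one client at a time.

### 3.1 Controllers

A *controller* has a *state*, which is a bit string of fixed length, initially zero. Each client keeps a *cell*, also a bit string of fixed length, initially zero. A *run* is a sequence of *passes*, and a pass is a sequence of *visits* to distinct clients. A pass is *complete* if it visits all clients.

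In a visit, a fixed function is applied to:

- the state and the servers' letters;
- a bit saying whether this is the first visit of the pass;
- the client's letter and cell;
- a fresh random string $\kappa$ of fixed length.

The function returns a new state, a new cell, and possibly a *verdict* in $\{0,1,\mathsf{fail}\}$, which ends the run. A pass with no visits also ends the run, with verdict $\mathsf{fail}$.

The next lemma shows that a protocol can carry out such a run while revealing only the verdict, its timing, and each client's own cell.

**Lemma 3.1.** *For every controller and all $t,d\ge1$ there is a protocol with the following properties for $n\ge2t$.*

*(a) Every execution carries out a run of the controller. All agents learn the verdict within $O(n^{2d+2})$ expected steps.*

*(b) The schedule alone determines the servers and an infinite sequence of passes, of which the run uses an initial part. Their joint distribution is invariant under permutations of the non-leaders. For each $k$, pass $k$ is the first incomplete pass with probability $O(n^{2-d})$, uniformly in $k$. Given the schedule, the strings $\kappa$ of these passes are independent and uniform, and are determined by the coins.*

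*(c) Suppose that $|A|\le t$, or that $A$ contains at most $t-1$ servers. Let the* record *of $A$ consist of the verdict, the step at which the leader learns it, and the successive cell values of the clients in $A$. Given the schedule and all strings $\kappa$, the distribution of the view of $A$ is determined by the schedule, the inputs of $A$, and the record of $A$.*

*Proof.* A message consists of a *label*, a *pad* and an *envelope*. The label describes the agent's current job. The pad is a random string that the agent redraws at each of its interactions, so each pad is seen by only one other agent. The envelope is blank except as described below.

**Passes.** The leader is server 1. It appoints the first $s-1$ distinct agents that it meets as servers $2,\dots,s$. The leader and the clients have a parity bit in their labels, initially 1 for the leader and 0 for the clients. A client is *due* if its parity differs from the leader's.

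Between visits the leader *waits*. If it meets a due client, that client flips its parity and a visit to it begins. If instead the leader meets server 2 in $d$ consecutive interactions of its own, it ends the pass, flips its parity, and begins waiting afresh.

**Visits.** The controller's state is the XOR of $s$ shares, one per server, all initially zero. In a visit, the servers and the client run the procedure of Theorem 2.2 for the following function.

Server $j$ supplies its share, its letter and a fresh random string $\kappa_j$. If $j<s$, it also supplies a fresh random string $\rho_j$. The leader supplies the first-visit bit, and the client supplies its letter and cell. The function applies the controller with $\kappa=\kappa_1\oplus\dots\oplus\kappa_s$, obtaining a new state $\gamma$. It gives the new cell to the client and the verdict, if any, to the leader. It gives server $s$ the new share $\gamma\oplus\rho_1\oplus\dots\oplus\rho_{s-1}$. Each server $j<s$ keeps $\rho_j$ as its new share.

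Insert dummy messages into the procedure so that the first is sent by the leader, the last is received by the leader, and the receiver of each is the sender of the next. Each party's label shows the number of the next message in which it takes part, and whether the first meeting for that message has occurred.

A message $v$ is delivered in two meetings of its sender and receiver. At the first, both store the sender's displayed pad $p$. The sender then displays $p\oplus v$ in its envelope until the second, at which the receiver recovers $v$. Only one message is in progress at any time, and all other parties have finished before the leader resumes waiting. Thus every schedule that finishes a visit executes it correctly.

Once the leader has a verdict, it stops and displays it. Every agent that sees a verdict displays it too.

**Proof of (a).** A given pair meets every $O(n^2)$ expected steps, so a visit takes $O(n^2)$ expected steps. The leader's partners are independent and uniform, so a waiting period takes $O(n^{d+1})$ expected steps. A pass therefore takes $O(n^{d+2})$. Each pass is empty with probability at least $(n-1)^{-d}$. These bounds hold regardless of the past, so a verdict is issued within $O(n^{2d+2})$ expected steps. Appointing the servers and spreading the verdict take $O(n^2)$ more.

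**Proof of (b).** Apart from verdicts, the labels evolve as a function of the schedule alone, and the rules treat all non-leaders alike. Continuing this evolution as if no verdict were ever issued defines the infinite sequence of passes. It also fixes which coins form each $\kappa_j$.

If the earlier passes are complete, all clients are due when pass $k$ begins. That pass is incomplete only if the leader ends a waiting period while some client is due. In one such period, consider the event that the leader meets no due client in its first $j$ interactions and meets server 2 in each of the next $d$. Its probability is at most $(1-\frac1{n-1})^j(n-1)^{-d}$. Summing over $j\ge0$ gives $(n-1)^{1-d}$, and a pass has at most $m$ such periods.

**Proof of (c).** Fix the schedule and the strings $\kappa$. Every label ever displayed is determined by the schedule and the record. Pads shown to $A$ by non-members are fresh uniform strings. For a message between two non-members, no member sees the pad, so the envelope is uniform and independent of the rest of the view. Every other envelope is determined by a pad and a message known to $A$. It remains to account for the members' views inside the procedure of Theorem 2.2.

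At most $t$ parties to each visit belong to $A$, and at least one server does not. The strings $\kappa_j$ are uniform subject to their XOR, and so are the new shares. Hence those held by $A$ are independent and uniform, whatever $\kappa$ and $\gamma$ are. All other inputs and outputs of members are determined by the schedule, their letters and the record.

Given the inputs and outputs of all visits, the executions of the procedure are independent, since each uses fresh coins. By Theorem 2.2, the distribution of the members' view of each execution is determined by their own inputs and outputs. ∎

### 3.2 Programs

We describe controllers by programs. We specify a program's behavior only for complete passes, and on other runs it may behave arbitrarily.

Each client has a *register* with a constant number of bits, stored in its cell either in the clear or encrypted. An *instruction* takes one pass, during which the controller acts as a finite transducer on the registers, with access to the clients' letters and to fresh coins. For example, it can update all registers, count the clients with some property up to a constant, or read and change the register of the first such client. An instruction is concluded at the first visit of the next pass, and verdicts are issued only at first visits. A conditional instruction whose condition is false does nothing, but still takes its pass.

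A counter of size $O(m)$ is stored as the sum of one bounded digit from each register. Incrementing, decrementing, testing for zero and copying are then instructions. So is loading a counter with $m$, or with the number of clients having a given letter. This gives loops that repeat a number of times held in a counter. Nesting them gives loops with $Cm^e$ iterations, for any positive integers $C$ and $e$.

Consequently, *a counter machine with counters $O(m)$ and polynomial running time can be run in a polynomial number of passes that depends only on $m$*. We put one machine instruction in the body of a sufficiently long loop, and idle once the machine has halted.

## 4 Exactly the semilinear predicates can be stably computed in private

Let $\Phi$ be semilinear and take $t=1$, so that there are two servers. Write $\alpha$ for the count vector of the servers' letters and $z$ for that of the clients' letters.

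For each of the finitely many possible $\alpha$, and each $b\in\{0,1\}$, the set
$$\{y\in\mathbb N^\Sigma : y\ne0,\ \Phi(y+\alpha)=b\}$$
is semilinear. Fix a representation of it as a finite union of linear sets, and call these the *patterns for $\alpha$ with value $b$*. The base vector $u_0$ of each pattern is nonzero. By discarding zero periods we may assume that $u_1,\dots,u_p$ are nonzero too.

A sequence of vectors *fits* a pattern if one term equals $u_0$ and each other term is either $0$ or one of $u_1,\dots,u_p$. The sum of such a sequence lies in the pattern.

Our controller consists of a *program* and a *monitor*. Each cell holds an encrypted register and an unencrypted *mark*, initially 0. During a visit the program may ask to mark the client. If the client is unmarked, its mark is set to 1 and its letter is reported to the monitor. Marks change in no other way. The *batch* of a pass is the count vector of the letters reported in that pass.

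The monitor keeps track of which patterns the sequence of batches fits. This needs only finite memory: for each pattern the condition is recognized by a two-state nondeterministic automaton, and a batch larger than all the vectors $u_j$ rules out every pattern. When the program ends, the monitor issues the value of a pattern for $\alpha$ that the sequence fits, or $\mathsf{fail}$ if there is none. The visit in which it does so leaves the cell unchanged.

The next lemma shows that the monitor cannot be misled, however badly the program behaves.

**Lemma 4.1.** *In any run, with complete passes or not, if the verdict is $b\in\{0,1\}$ and all clients are marked, then $b=\Phi(x)$.*

*Proof.* Each client's letter was reported exactly once, so the batches sum to $z$. They fit a pattern for $\alpha$ with value $b$. Hence $z$ lies in that pattern, and $\Phi(z+\alpha)=b$. ∎

The next lemma supplies a program that satisfies the monitor without telling any single agent anything.

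**Lemma 4.2.** *There is a program with the following properties, for every $m\ge1$ and every fixed sequence of complete passes.*

*(a) With probability 1 all clients are marked and the verdict is $\Phi(x)$.*

*(b) The number $T$ of the pass in which the verdict is issued is determined by the orders of the passes and the strings $\kappa$. Its distribution depends only on $m$, and $\mathbb E[T]$ is polynomial in $m$.*

*(c) For each client, the joint distribution of $T$ and that client's cell values after each pass depends only on $m$.*

*Proof.* We describe the encryption, then two stages of computation, and then verify the claims.

**Encryption.** At the first visit of pass $k$, the controller draws a key $K_k$ from bits of $\kappa$ that are used for nothing else. It keeps only $K_{k-1}$ and $K_k$, with $K_0=0$. At each visit it decrypts the stored register by XOR with $K_{k-1}$, updates it, and stores its XOR with $K_k$. On complete passes the registers therefore evolve as if they were unencrypted, independently of the keys.

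**Stage 1.** Since $z\ne0$, some pattern for $\alpha$ contains $z$, say
$$z=u_0+n_1u_1+\dots+n_pu_p .$$
All these vectors are nonzero, so $1+n_1+\dots+n_p\le m$. A counter machine finds such a pattern and coefficients by trying all patterns and all tuples in $\{0,\dots,m\}^p$. It uses counters $O(m)$ and polynomial time.

The program then gives *ticket* $u_0$ to one client and ticket $u_j$ to $n_j$ further clients, for each $j\ge1$. All remaining clients get ticket $0$. Tickets are handed out one per instruction and stored in the registers. They sum to $z$. By Section 3.2, the whole stage can be made to take a number of passes depending only on $m$.

**Random orders.** Stage 2 uses loops of the form "for each client in random order". Such a loop first declares all clients *pending*. Then, $m$ times, it elects one pending client, removes it from the pending set, and executes the loop body for it.

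In an election, all pending clients start as contenders. While there are at least two contenders, a *round* is played. Each contender receives a fresh coin, and if any has heads, those with tails withdraw. A round takes two passes. It removes a contender with probability at least $1/2$, so an election has at most $2m$ rounds in expectation.

Given the past, an election is symmetric in the pending clients. Its winner is therefore uniform among them and independent of its number of rounds. The distribution of that number depends only on how many clients are pending, which is fixed in advance. By induction over the elections, the orders produced by all these loops are independent uniform permutations, and they are jointly independent of the sequence of round counts. The distribution of that sequence depends only on $m$.

**Stage 2.** The program executes the following.

> For each client $v$ in random order:
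> 1. Let $u$ be the ticket of $v$.
> 2. For each client $w$ in a fresh random order: let $a$ be the letter of $w$. If $w$ is unmarked, and fewer than $u(a)$ clients with letter $a$ are currently reserved, then reserve $w$.
> 3. In one pass, mark all reserved clients and clear the reservations.

Reservations are stored in the registers. Their numbers are bounded, so the controller also keeps them in its state. We call the $m$ iterations of the outer loop *slots*.

**Proof of (a).** The tickets sum to $z$, so there are always enough unmarked clients with each letter. Thus the batch marked in each slot equals that slot's ticket, and every client is eventually marked. All other passes have batch $0$. The sequence of batches fits the chosen pattern, so the monitor does not fail. By Lemma 4.1 its verdict is $\Phi(x)$.

**Proof of (b).** Let $P_i$ be the number of the marking pass in slot $i$. The values $T,P_1,\dots,P_m$ are functions of $m$ and the round counts. The elections never consult letters, tickets or marks, so the round counts are determined by the pass orders and the strings $\kappa$. There are $m+m^2$ elections, so $\mathbb E[T]$ is polynomial.

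**Proof of (c).** Fix a client with letter $a$, and let $J$ be the slot in which it is marked. The tickets are determined by $x$ and the pass orders, so $J$ is independent of the round counts.

Condition on the outer order, and let $u^{(i)}$ be the ticket of slot $i$. The inner orders are independent and uniform, and the reservation rule treats all clients with letter $a$ alike. Each of these $z(a)$ clients is therefore marked in slot $i$ with probability $u^{(i)}(a)/z(a)$.

The outer order is uniform and the $m$ tickets sum to $z$, so $\mathbb E[u^{(i)}(a)]=z(a)/m$. Hence
$$\Pr[J=i]=\frac{\mathbb E[u^{(i)}(a)]}{z(a)}=\frac1m .$$
It follows that the distribution of $(T,P_J)$ depends only on $m$. The client's mark changes in pass $P_J$ and at no other time.

Finally, in each pass $k<T$ the client receives exactly one register value encrypted with $K_k$. Given the unencrypted run, these ciphertexts are independent and uniform. ∎

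We can now prove the main theorem.

**Theorem 4.3.** *Let $\Phi$ be a predicate and let $c>0$. There is a protocol that stably computes $\Phi$ and is $O(n^{-c})$-private against every single agent, including the leader, if and only if $\Phi$ is semilinear. The protocol can be chosen to reach a stably correct configuration within polynomially many steps with probability $1-O(n^{-c})$.*

*Proof.* Necessity is Theorem 2.1. For sufficiency, apply Lemma 3.1 to the controller above, with $t=1$ and a constant $d$ chosen below. An agent that knows a verdict in $\{0,1\}$ outputs it, and otherwise outputs 0.

We add an *alarm*. It is raised by the leader if the verdict is $\mathsf{fail}$, and by any unmarked client that learns a verdict. It spreads to every agent that meets an alarmed agent.

Let $\mathcal S$ be a leaderless protocol that stably computes $\Phi$, given by Theorem 2.1. On becoming alarmed, an agent enters the initial state of $\mathcal S$ for its own letter, which it has retained. From then on it displays its $\mathcal S$-state, takes its output from $\mathcal S$, and performs a transition of $\mathcal S$ whenever it meets another alarmed agent.

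**Stability.** By Lemma 3.1(a), from any reachable configuration we can reach one in which every agent knows the verdict or is alarmed.

Suppose that no agent is alarmed. Then the verdict is a bit and all clients are marked, so by Lemma 4.1 all agents output $\Phi(x)$. No alarm can arise later, so the configuration is stably correct.

Otherwise, let the alarm reach everyone. The $\mathcal S$-transitions performed so far form an execution of $\mathcal S$ on $x$, in which some agents were idle for a while. That execution can be extended to a stably correct configuration. This case includes $n=2$, where the first pass is empty.

**Privacy.** Let $n\ge3$. Let $k^*$ be the number of passes that precede the first incomplete one. It is a function of the schedule. Let $G$ be the event that the controller issues its verdict in one of those $k^*$ passes. By Lemma 4.2(b), $G$ is determined by the schedule and the coins.

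Given the schedule, $G$ fails with probability $\Pr[T>k^*]$, where $T$ has the fixed distribution from Lemma 4.2(b). So Lemma 3.1(b) gives
$$\Pr[\neg G]=\sum_{k\ge1}\Pr[k^*=k-1]\,\Pr[T\ge k]=O\big(n^{2-d}\,\mathbb E[T]\big).$$
The program does not depend on $d$, so this is $O(n^{-c})$ for large enough $d$.

On $G$ the verdict is $\Phi(x)$ and all clients are marked, so no alarm is ever raised. Fix a schedule and an agent. The step at which the leader learns the verdict is determined by $T$. The agent's record is therefore determined by $\Phi(x)$, $T$ and, if the agent is a client, its cell values.

By Lemma 4.2(b) and (c), the distribution of this record on the event $T\le k^*$ depends on $x$ only through $\Phi(x)$. By Lemma 3.1(c), the distribution of the agent's view on that event depends on $x$ only through $\Phi(x)$ and its own letter. Averaging over schedules proves privacy.

**Time.** On $G$, the configuration is stably correct as soon as everyone knows the verdict. By Lemma 3.1(a) and Markov's inequality, this takes more than $n^{2d+2+c}$ steps with probability $O(n^{-c})$. ∎

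## 5 Large coalitions can be tolerated with small error

The protocol of Section 4 is not private against two agents, since their registers are encrypted with the same keys. In this section we instead split a logarithmic amount of memory into shares, each held by a small team of clients. A coalition is unlikely to have a member in every team.

Say that $\Phi$ is *computable in randomized logarithmic space* if some probabilistic Turing machine, given in binary a count vector of size $n$, computes $\Phi$ with error at most $1/3$, using $O(\log n)$ space and polynomially many steps in $n$.

This class contains every semilinear predicate. It also contains every predicate that some protocol outputs with probability at least $3/4$ after a fixed polynomial number of steps. Indeed, a Turing machine can simulate the protocol while storing only the number of agents in each state [3].

**Theorem 5.1.** *Let $\Phi$ be computable in randomized logarithmic space, and let $c>0$ and $0<\varepsilon<1$. There is a protocol that reaches a stably correct configuration within polynomially many steps with probability $1-O(n^{-c})$, and that is $O(n^{-c})$-private against every fixed set $A$ of at most $n^{1-\varepsilon}$ agents. The constants do not depend on $A$, and $A$ may contain the leader.*

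*Proof.* We may assume that $n$ is large. By taking the majority of $O(\log n)$ repetitions, we may assume that the machine errs with probability at most $n^{-c-|\Sigma|}$. Put
$$t=1+\lceil c/\varepsilon\rceil,\qquad q=1+\lceil 2c/\varepsilon\rceil,\qquad \ell=\left\lfloor\frac{\log_2m}{\lceil2/\varepsilon\rceil}\right\rfloor .$$
Then $\ell=\Theta(\log n)$ and $2^\ell\le n^{\varepsilon/2}$. We give a program whose registers are stored in the clear.

**Teams.** The program computes $\ell$, $2^{\ell-1}$ and $2^\ell$ with a counter machine. It then forms $q$ disjoint teams of $2^\ell$ clients, each time enrolling the first client of a pass that has no team yet. These steps, and all loop counters below, depend only on $m$ and the pass orders.

**A shared queue.** We store a queue of $\ell$ bits as follows. Each member of team $j$ has a flag. The number $N_j<2^\ell$ of raised flags in team $j$ is read as an $\ell$-bit string. The queue is $N_1\oplus\dots\oplus N_q$, with its front at the least significant bit. Initially every $N_j$ is zero.

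A *rotation* removes the front bit and appends a new bit $\beta$. To remove the front bit, the controller makes one pass for each team $j$, lowering the first, third, fifth and subsequent odd-numbered raised flags of that team. This replaces $N_j$ by $\lfloor N_j/2\rfloor$ and tells the controller $N_j\bmod2$. The XOR of these $q$ parities is the front bit.

To append $\beta$, the controller draws bits $\beta_1,\dots,\beta_q$ uniformly subject to having XOR $\beta$. For each $j$ it then executes $2^{\ell-1}$ instructions, each of which raises the first lowered flag of team $j$ if $\beta_j=1$.

The length of a rotation depends only on $m$. The history of the flags of team $j$ is determined by the pass orders and the successive bits $\beta_j$. Using a constant number of such queues side by side, we obtain a queue of $\ell$ symbols over any fixed alphabet.

**Running the machine.** With a large enough alphabet, the machine's memory fits on a circular tape of $\ell+3$ squares, with the head position marked on the tape. The controller keeps three consecutive squares in its state and the rest in the queue.

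A *revolution* consists of $\ell+3$ rotations, and slides this window once around the tape. In each revolution the controller performs one machine step, at the first moment when the head is in the middle of the window. It draws one coin per revolution for the machine's use. These coins are separate from the bits used for sharing.

The program first repeats the following $m$ times. It reads into its state the letter of the first unread client of a pass, and flags that client as read. It then spends a fixed polynomial number of revolutions adding one to the binary count of that letter on the tape, and returning the head. It adds the servers' letters in the same way.

It now runs the machine for $\Phi$ for a fixed polynomial number of revolutions, idling after the machine halts, and issues the answer as its verdict. The number $T$ of the pass containing the verdict is a polynomially bounded function of $m$ alone. We apply Lemma 3.1 to this controller, and let every agent output the verdict, or 0 in its absence or on $\mathsf{fail}$.

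**The good event.** Let $G$ be the event that all of the following hold.

1. The first $T$ passes are complete.
2. The coins drawn for the machine for $\Phi$ give the correct answer on every count vector of size $n$.
3. $A$ contains at most $t-1$ servers.
4. Some team has no member in $A$.

This event is determined by the schedule and the coins. Condition 1 fails with probability $O(Tn^{2-d})$, which is $O(n^{-c})$ for large $d$. Given condition 1, condition 2 fails with probability at most $(n+1)^{|\Sigma|}n^{-c-|\Sigma|}=O(n^{-c})$.

By the symmetry in Lemma 3.1(b), given condition 1, the non-leader servers followed by the team members form a uniformly random sequence of distinct non-leaders. Let $\lambda=|A|/(n-1)=O(n^{-\varepsilon})$. Any $i$ specified positions of this sequence all lie in $A$ with probability at most $\lambda^i$.

If condition 3 fails, at least $t-1$ non-leader servers lie in $A$. This has probability at most $2^{2t}\lambda^{t-1}=O(n^{-c})$. If condition 4 fails, we can choose a member of $A$ from each team. This has probability at most $(2^\ell\lambda)^q=O(n^{-\varepsilon q/2})=O(n^{-c})$.

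**Privacy.** Fix a schedule satisfying conditions 1, 3 and 4, and machine coins satisfying condition 2. The verdict is $\Phi(x)$, and the step at which it is issued is fixed. The cells of clients in $A$ are determined by the schedule and by the bits $\beta_j$ of at most $q-1$ teams. These bits are independent and uniform, whatever the tape contains.

So the distribution of the record of $A$ depends on $x$ only through $\Phi(x)$, and Lemma 3.1(c) gives privacy. Correctness holds on $G$, and the time bound follows as in Theorem 4.3. ∎

## 6 Polynomially small leakage cannot be avoided

The *timed view* of an agent consists of its input and, for each of its interactions, the step number, its position in the pair, the message it sees and its coins. The timed view identifies no other agent, so it contains much less than the view of Section 2.2.

Intuitively, a large population can behave for a while like a small one, in which the observer must learn something. The proof has to show that other executions cannot cancel this effect.

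**Theorem 6.1.** *Let $n_0\ge3$, and suppose that $\Phi$ is not constant on $\Sigma^{n_0}$. Consider a protocol in which, on each input in $\Sigma^{n_0}$, with probability greater than $1/2$ all agents eventually output the value of $\Phi$ forever. Let $i$ be either the leader or a non-leader.*

*Then there is a constant $C$ such that, for all large $n$, there are $x,x'\in\Sigma^n$ with $x_i=x_i'$ and $\Phi(x)=\Phi(x')$ on which the timed views of agent $i$ have total variation distance at least $n^{-C}$. In particular, the protocol is not $n^{-\omega(1)}$-private against agent $i$.*

*Proof.* We may take $i\in\{1,2\}$. There are two inputs of size $n_0$ that differ in one letter and have different values of $\Phi$. Since $\Phi$ depends only on counts, we may assume that they differ only at agent 3. From now on, fix the letters of agents 1 and 2 as in these inputs.

For some $\tau$, the output of agent $i$ after $\tau$ steps is correct with probability greater than $1/2$ on both inputs. Hence some value $v$ of its timed view of the first $\tau$ steps has different probabilities on the two inputs.

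For an arbitrary $n$, let $z$ be the count vector of agents $3,\dots,n$, and define
$$p(z)=\big(n(n-1)\big)^\tau\,\Pr[v],\qquad n=|z|+2 .$$
We claim that $p$ is a polynomial of degree at most $2\tau$, whose values on $\mathbb N^\Sigma$ are integer multiples of $2^{-2r\tau}$.

Define the *type* of a $\tau$-step schedule by renaming the agents other than 1 and 2 in order of first appearance, and recording their letters. There are finitely many types. The conditional probability of $v$ given the schedule depends only on the type, and is a multiple of $2^{-2r\tau}$. If a type has $k_a$ renamed agents with letter $a$, then the number of schedules of that type is
$$\prod_{a\in\Sigma}z(a)\big(z(a)-1\big)\cdots\big(z(a)-k_a+1\big).$$
This formula holds for every $z\in\mathbb N^\Sigma$, and $\sum_ak_a\le2\tau$. Each schedule has probability $(n(n-1))^{-\tau}$, so summing over types proves the claim.

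Write $z=(w,N-|w|)$, where $N=n-2$ and $w$ has $|\Sigma|-1$ coordinates. Regard $p$ as a polynomial in $w$ whose coefficients are polynomials in $N$. It is nonconstant in $w$ when $N=n_0-2$. So some nonconstant monomial has a coefficient that is not identically zero, and $p$ is nonconstant in $w$ for all large $N$.

For such an $N$, let $w$ range over the grid $\{0,\dots,4\tau\}^{|\Sigma|-1}$. Every grid point describes a valid input if $N$ is large. A nonzero polynomial of degree $D$ vanishes on at most a fraction $D/M$ of a grid of side $M$ [13]. Thus $p$ takes any one value on at most a fraction $2\tau/(4\tau+1)<1/2$ of the grid.

On the other hand, $\Phi$ takes one of its values on at least half of the grid. So two grid points have the same value of $\Phi$ and different values of $p$. On the corresponding inputs, the probabilities of $v$ differ by at least $2^{-2r\tau}n^{-2\tau}$. ∎

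## 7 Conclusion

With a leader and hidden state, privacy does not reduce what finite-state agents can stably compute. If a small error is allowed, it can be had against coalitions of size $n^{1-\varepsilon}$. Any inverse-polynomial leakage can be achieved, and nothing smaller is possible against an observer with a clock.

Several questions remain. We do not know whether majority can be computed both stably and privately against two colluding agents. Our protocols take polynomial time of high degree, and they rely on an initial leader, without which several computations could start prematurely and interfere. Finally, Theorem 6.1 uses the step numbers in the observer's view. It does not decide whether unconditioned, exact privacy is possible for an observer who can count only its own interactions.
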